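\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\uH}{\underline H}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\ord}{\operatorname{ord}}

\title{The $H\underline{\mathbb F}_p$-homology of $C_{p^N}$-equivariant Eilenberg-MacLane spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $RO(G)$-graded mod $p$ homology of the Eilenberg-MacLane space $K(\underline{\F}_p,V)$ for every prime $p$, every cyclic $p$-group $G$, and every real representation $V$. The answer is an explicit decomposition of $H\underline{\F}_p\wedge K(\underline{\F}_p,V)_+$ as a smash product of wedges of representation spheres and two-cell modules. The factors are indexed by the admissible words of Cartan and Serre, and their degrees are given by a recursion in the fixed point dimensions of $V$.
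\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The computation of the cohomology of Eilenberg-MacLane spaces by Cartan and Serre \cite{Cartan,Serre} classifies cohomology operations and is the first input to any calculation with Postnikov towers. For a finite group $G$, the corresponding spaces $K_V=K(\underline{\F}_p,V)$ are indexed by real representations. Cyclic $p$-groups are of particular interest, because of their role in the work of Hill, Hopkins, and Ravenel \cite{HHR} and in chromatic homotopy theory.

For $G=C_2$, Hu and Kriz computed the cohomology of $K_\sigma$ and the dual Steenrod algebra \cite{HK}, and Yi\u{g}it treated the spaces $K_{\sigma+n}$ \cite{Yigit}. Petersen brought Hopf rings to bear on the problem \cite{Petersen}, naming generators for $K_{n\sigma}$ and $K_{\sigma+n}$ and studying the remaining spaces through bar spectral sequences. For larger cyclic groups, the work we know of concerns projective spaces, lens spaces, and stable operations. The $C_p$ dual Steenrod algebra is due to Sankar and Wilson \cite{SW} and to Hu, Kriz, Somberg, and Zou \cite{HKSZ}. Hill and Hopkins computed a relative version for $C_{2^N}$ \cite{HH}, and Pan computed the integer graded Steenrod algebra for $C_{p^N}$ \cite{Pan}.

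This paper gives the additive computation for all cyclic $p$-groups and all $V$. There are two obstacles to extending the classical methods. First, the homology is usually not free once $G\neq C_2$, so there is no K\"unneth isomorphism and the basis criterion of Behrens and Wilson \cite{BW} does not apply. Second, the degrees of the generators depend on $V$ in a piecewise linear way, because of degree shifts of the kind found by Kronholm \cite{Kronholm}. These shifts occur already for $C_2$ (Example \ref{ex:C2}).

We extend the action to the circle and pass from each fixed point space of $K_V$ to the next, using only Borel cohomology. We modify the Steenrod operations so that they vanish on the fixed points to high order. At each step some admissible words survive unchanged, and the others become paired by the circle action. A pair contributes a two-cell module, and it produces a new pair on each subsequent fixed point space. The resulting map is shown to be an equivalence by counting, with a version of a criterion of Sankar and Wilson \cite{SW}. As in Voevodsky's motivic computation \cite{Voevodsky}, the filtration by symmetric powers reduces the problem to finite complexes.

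\subsection{Statement of theorems}

Let $G=C_{p^N}$ with $N\geq1$, let $G_i$ be its subgroup of order $p^i$, and write $\uH=H\underline{\F}_p$. A sequence $u=(u_0,\dots,u_N)$ of integers of equal parity lists the $G_i$-fixed dimensions of
$$u_N+\sum_{i<N}\tfrac12(u_i-u_{i+1})\lambda_i,$$
where $\lambda_i$ is the character $z\mapsto z^{p^i}$. We write $\Sigma^u$ for suspension by this virtual representation. When $p=2$ we allow $u_N$ to have either parity, reading $\frac12\lambda_{N-1}$ as the sign representation $\sigma$.

Let $u$ and $u'$ be sequences indexed by $0,\dots,e$, each of constant parity, whose last entries differ by one. For $1\le e\le N$, Construction \ref{con:B} defines a two-cell $\uH$-module $B(u,u')$. Its cells have $G_i$-fixed dimensions $u_i$ and $u_i'$ for $i\le e$, and they cancel for $i>e$. For $e>N$ we truncate the sequences and put $B(u,u')=\Sigma^u\uH\vee\Sigma^{u'}\uH$.

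Section \ref{sec:words} sorts the classical admissible words on a class of degree $\dim V$ into \emph{free words} $w$ and \emph{chains} $\chi=(y_0,x_0,x_1,x_2,\dots)$. It assigns a degree sequence $u(-)$ to each of these words and to each product $y_r=y_0(x_0\cdots x_{r-1})^{p-1}$. The rules are explicit and depend only on the integers $\dim V^{G_i}$. Define
$$T(w)=\bigvee_j\Sigma^{ju(w)}\uH,$$
where $0\le j<p$ if $w$ has even degree and $0\le j\le1$ otherwise, and
$$C(\chi)=\uH\vee\bigvee_{r\geq0}\ \bigvee_J B\Big(u(x_r)+\sum_{s\geq r}j_su(x_s),\ u(y_r)+\sum_{s\geq r}j_su(x_s)\Big).$$
Here $J=(j_r,j_{r+1},\dots)$ is finitely supported, $0\le j_r\le p-2$, and $0\le j_s\le p-1$ for $s>r$. Each $u(x_s)$ is truncated to the length of $u(x_r)$.

\begin{thm*}[Theorem \ref{thm:main}]
For every prime $p$, every $G=C_{p^N}$, and every real representation $V$ of $G$, there is an equivalence of $\uH$-modules
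$$\uH\wedge K(\underline{\F}_p,V)_+\simeq\bigwedge_{w\text{ free}}T(w)\ \wedge\bigwedge_{\chi\text{ a chain}}C(\chi),$$
where the smash products on the right are taken over $\uH$.
\end{thm*}

This expresses the $RO(G)$-graded homology and cohomology of $K_V$, and hence the groups of unstable operations on $\uH^V(-)$, through explicit finite complexes over the homology of a point. The modules $C(\chi)$ have the same shape as the factors of the $C_p$ dual Steenrod algebra in \cite{SW}. The theorem is additive, and we do not determine the products.

For $C_2$ there are no chains, and the recursion is a single formula.

\begin{cor*}
Let $G=C_2$. Give the empty word the bidegree $(\dim V,\dim V^{C_2})$. If $w$ has bidegree $(n,m)$, give $Sq^lw$ the bidegree
$$\big(n+l,\ m+\max\{\lceil l/2\rceil,\ l-m,\ l-(n-m)\}\big).$$
Then $\uH_\star K_V$ is free on the square-free monomials in the admissible words, where bidegree $(n,m)$ means degree $m+(n-m)\sigma$.
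\end{cor*}

\subsection{Paper structure}

Section \ref{sec:classical} recalls the classical computation together with its weight filtration.

Section \ref{sec:prelim} explains how to build equivariant maps from Borel cohomology classes, and how to recognize equivalences.

Section \ref{sec:words} is combinatorial. It defines the chains and their degrees, and proves the counting result we need.

Section \ref{sec:ops} realizes this combinatorics by cohomology operations.

Section \ref{sec:main} proves the main theorem and gives examples, and Section \ref{sec:questions} lists some questions.

\subsection{Notational conventions}\hfil

\noindent $\F$ denotes both $\F_p$ and its nonequivariant Eilenberg-MacLane spectrum.

\noindent $H^*$ is singular cohomology with $\F$ coefficients. A group in the subscript indicates Borel cohomology.

\noindent $\T\supset G$ is the circle. We identify each $\T/G_i$ with $\T$.

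\noindent $X_i=X^{G_i}$, and $\Phi^i$ denotes geometric $G_i$-fixed points.

\noindent $n_i=\dim V^{G_i}$ and $q=2(p-1)$.

\noindent When $p=2$, we write $\beta^\epsilon P^l$ for $Sq^{2l+\epsilon}$.

\section{Classical Cartan-Serre methods}\label{sec:classical}

\subsection{Admissible words}

A \emph{letter} is an operation $\beta^\epsilon P^l$ with $\epsilon\in\{0,1\}$. It has \emph{index} $l$ and \emph{size} $2l+\epsilon$. A \emph{word} $w$ is a string of letters applied to a class of some degree $n$. We number its letters from the inside, and write $|w|$ for the degree of the resulting class. A word of length $r$ has \emph{weight} $p^r$.

A word is \emph{admissible} if $l_{s+1}\geq pl_s+\epsilon_s$ for all $s$, and the size of each letter is positive and at most the degree of the class it is applied to. Let $\Adm(n)$ be the set of admissible words. The \emph{children} of $w$ are the admissible words $\beta^\epsilon P^lw$. A \emph{monomial} in a set of graded elements has exponents less than $p$ on even elements and less than $2$ on odd ones.

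\begin{theorem}[Cartan \cite{Cartan}, Serre \cite{Serre}]\label{thm:CS}
The set $\Adm(n)$ is a basis of the module $F(n)\subset H^*K(\F,n)$ generated by the fundamental class over the Steenrod algebra. The monomials in any homogeneous basis of $F(n)$ form a basis of $H^*K(\F,n)$, compatible with the filtration by the number of factors.
\end{theorem}

We write $\phi z$ for the letter of size $|z|$ applied to $z$. Thus $\phi z=z^p$ if $|z|$ is even or $p=2$. Each word in $\Adm(n)$, $n\geq1$, is uniquely of the form $\phi^rw$, where the letters of $w$ form a word in $\Adm(n-1)$.

We will need a triangularity statement. Order index sequences first by length, and then lexicographically from the inside. A \emph{run} in a word is a maximal string of consecutive letters with $l_{s+1}=pl_s$. Modulo admissible words with smaller index sequence, the Adem relations say that a word with some $l_{s+1}<pl_s$ vanishes, and that $P^{pl}\beta P^l=\beta P^{pl}P^l$. So a word vanishes in this quotient if a run contains two Bocksteins, and otherwise it depends only on its \emph{type}, the set of runs containing a Bockstein. We order the types lexicographically, a run with a Bockstein being larger than one without. The comparison starts at the innermost run if $p$ is odd, and at the outermost run if $p=2$.

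\begin{definition}\label{def:led}
A formal linear combination of words is \emph{led by} an admissible word $w$ if all its index sequences are termwise at most that of $w$, and the largest type with nonzero total coefficient, among the words with the same index sequence as $w$, is the type of $w$.
\end{definition}

Choosing one combination led by each $w\in\Adm(n)$ gives a basis of $F(n)$. If $\xi$ is led by $w$, then $\beta^\epsilon P^l\xi$ is led by $\beta^\epsilon P^lw$, and $\beta\xi$ is led by $\beta w$, whenever these words are admissible.

\subsection{The weight filtration}

For a pointed space $Y$, let $\F[Y]$ be the reduced free topological $\F$-module. Let $\F[Y]_W$ consist of the sums $\sum n_yy$ with $0\le n_y<p$ and $\sum n_y\le W$.

\begin{lemma}\label{lem:weights}
\begin{itemize}
\item[(a)] Let $Y$ be a finite complex. The homology of $\bigvee_W\F[Y]_W/\F[Y]_{W-1}$ has a basis, compatible with degree and weight, of monomials in the union of one copy of $\Adm(j)$ for each basis element of $\tilde H_jY$.
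\item[(b)] The span in $H^*\F[S^n]$ of the products of words of total weight at most $W$ injects into $H^*\F[S^n]_W$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $Y$ as a simplicial set. The chains on the wedge in (a) form the symmetric algebra on $\F[Y]$ modulo $p$-th powers. Its homology depends only on $\tilde H_*Y$ \cite{Dold}, and it takes wedges to tensor products. For $Y=S^j$ it is the $j$-fold bar construction on $\F[x]/x^p$, which is isomorphic to the group algebra of $C_p$. Cartan's computation therefore applies. Suspension preserves weights, while the $p$-th divided power and the transpotent multiply them by $p$. This gives (a).

For (b), view cochains as functions on the simplicial vector space $\F[S^n]$. The polynomial functions of degree at most $W$ form a cosimplicial subspace. It has the basis $\prod_y\binom{x_y}{n_y}$ with $n_y<p$ and $\sum n_y\le W$, so by triangularity it restricts isomorphically to the cochains on $\F[S^n]_W$. The fundamental class is linear. Each letter is induced by $p$-fold multiplication in the cosimplicial algebra \cite{May}, and so multiplies polynomial degree by at most $p$. Thus the span in question comes from this subspace.
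\end{proof}

\section{Equivariant preliminaries}\label{sec:prelim}

\subsection{Orders and leading terms}

Let $X$ be a $\T$-space. The action defines a derivation $d$ of degree $-1$ on $H^*X$, which commutes with Steenrod operations in the graded sense. Cycles and boundaries always refer to $d$, and $\equiv$ between cohomology classes means equality modulo boundaries. We write $h|$ for the underlying class of a Borel class $h$. By the Gysin sequence, $h|$ is a cycle for $h\in H^*_\T X$, and every boundary underlies a class killed by the generator of $H^2B\T$.

The circle bundle $X_{hC_p}\to X_{h\T}$ has zero mod $p$ Euler class. Hence each $g\in H^*_{C_p}X$ is uniquely
$$g=g_0+\eta g_1,\qquad g_0,g_1\in H^*_\T X,$$
where $\eta$ generates $H^1BC_p$. We call $g_0$ and $g_1$ its \emph{components}. The subring $H^*_\T X$ is the kernel of the derivation $D$ given by the residual circle action. We normalize $\eta$ by $D\eta=-1$, and put $t=\beta\eta$.

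On $Z=X^{C_p}$ we have $H^*_{C_p}Z=H^*Z\otimes H^*BC_p$ and $D=d-\partial/\partial\eta$, where $d$ comes from $\T/C_p$. So $h\mapsto h+\eta\,dh$ identifies $H^*(Z)[t]$ with $H^*_\T Z$. Under this identification the operations on $H^*Z\subset H^*(Z)[t]$ become
\begin{equation}\label{eq:twist}
\beta\rightsquigarrow\beta+td,\qquad
P^k\rightsquigarrow\begin{cases}P^k&p\text{ odd},\\ P^k+t\beta P^{k-1}d&p=2.\end{cases}
\end{equation}
The product is the usual one if $p$ is odd, and is $hh'+t\,dh\,dh'$ if $p=2$.

\begin{definition}
A class $h\in H^n_\T X$ has \emph{order} $m=n-2c$, or \emph{bidegree} $(n,m)$, if its restriction to $Z$ has the form
$$\sum_{b=0}^ct^{c-b}h_b,\qquad h_b\in H^{m+2b}Z.$$
Its \emph{leading term} is $\bar h=h_0$, which we allow to be zero. A \emph{linked pair} of order $m$ consists of classes $h,h'$ of orders $m,m-1$ with $\bar h'=d\bar h$.

A class $g\in H^*_{C_p}X$ has \emph{$C_p$-order} $m$ if it restricts into $H^{\geq m}Z\otimes H^*BC_p$. Then $\bar g$ denotes its coefficient in $H^mZ$.
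\end{definition}

For odd $p$, orders add and leading terms multiply. For $p=2$ this holds if both leading terms are cycles, and it holds modulo boundaries if one of them is.

\begin{lemma}\label{lem:components}
If $|g|-m$ is even, then $g$ has $C_p$-order $m$ if and only if $(g_0,-g_1)$ is a linked pair of order $m$, and then $\bar g_0\equiv\bar g$. If $p=2$ and $|g|-m$ is odd, the same holds with $g_0$ and $g_1$ exchanged.
\end{lemma}

\begin{proof}
If $g$ has $C_p$-order $m$, then $g_1=-Dg$ and $g_0=g-\eta g_1$ have $C_p$-order $m-1$. By parity they have orders $m-1$ and $m$. Given these orders, the coefficient of $g$ in $H^{m-1}Z$ is $d\bar g_0+\bar g_1$, and its coefficient in $H^{m-2}Z$ is a multiple of $d\bar g_1$. Its coefficient in $H^mZ$ is $\bar g_0$ plus a boundary. This proves the first statement. For the second, apply the first to $\eta g=tg_1+\eta g_0$.
\end{proof}

\subsection{Constructing equivariant maps}

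By Nikolaus and Scholze \cite[Corollary II.4.7, Remark II.4.8]{NS}, a $G$-spectrum $E$ with bounded below geometric fixed points amounts to the Borel $G/G_i$-spectra $\Phi^iE$ together with equivariant gluing maps $\Phi^{i+1}E\to(\Phi^iE)^{tC_p}$. In particular, Borel equivariant maps $f_i:X_{i+}\to\Phi^iE$ come from a $G$-map $X_+\to E$ provided $f_i$ and $f_{i+1}$ induce equivariantly homotopic maps from $X_{i+1}$ to $(\Phi^iE)^{tC_p}$.

We describe this data for $\uH$; compare \cite{AMR} for integer coefficients. The spaces $\F[S^V]$ are models for $K_V$ \cite{dosSantos}, and they extend $\uH$ to a $\T$-ring spectrum. Thus everything below is equivariant for the residual circle actions. For $i\geq1$, the categorical fixed points $\uH^{G_{i-1}}$ again represent the constant Mackey functor, so the Tate square gives
$$\Phi^i\uH\simeq R:=\tau_{\geq0}\F^{tC_p}.$$
The unit splits $R$ as $\F\vee\tau_{\geq1}R$. Since $D(\eta t^{-j})\neq0$, each $\tau_{[2j-1,2j]}R$ is induced from the trivial subgroup of $\T$. The Tate construction commutes with Postnikov limits \cite[Lemma I.2.6]{NS}, so $(\tau_{\geq1}R)^{tC_p}=0$. Hence $R^{tC_p}=\F^{tC_p}$, and each gluing map is the connective cover. By the Thom isomorphism, $\Sigma^u\uH$ has the same description, with $\Phi^i$ suspended $u_i$ times and the gluing maps multiplied by powers of $t$.

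The Euler class of $\T/C_p$ maps to $pt=0$ in $\F^{tC_p}$. Consequently, equivariant maps into $\F^{tC_p}$ are determined by their underlying nonequivariant classes.

\begin{construction}\label{con:B}
Let $1\le e\le N$, and label the two sequences so that $u'_e=u_e-1$. Extend them by $u_i=u_e$ and $u'_i=u_e+1$ for $i>e$. Let
$$\vartheta:\Sigma^{u'}\uH\to\Sigma^{u+1}\uH$$
be multiplication by the class which is $0$ on $\Phi^i$ for $i<e$, the generator $t\in H^2B(\T/G_e)$ on $\Phi^e$, and $1$ on $\Phi^i$ for $i>e$. These are compatible by the discussion above. Define $B(u,u')$ to be the fiber of $\vartheta$.
\end{construction}

\begin{definition}
A \emph{thread} of degree $u=(u_0,\dots,u_e)$ on a $\T$-space $X$ is a sequence of classes $h^i\in H^*_\T X_i$ of bidegree $(u_i,u_{i+1})$, for $0\le i<e$, such that $\bar h^{i-1}\equiv h^i|$. Its \emph{origin} is $h^0|$ and its \emph{end} is $\bar h^{e-1}$. For $e=0$, a thread is a class in $H^{u_0}X$, which is both origin and end.
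\end{definition}

Threads can be added. They can also be multiplied, provided that one end is a cycle when $p=2$. If $u\le u'$ termwise and $u_e=u'_e$, a thread of degree $u$ gives one of degree $u'$ with the same end: at the last place where $u_i<u'_i$, multiply $h^i$ by a power of $t$, and replace the earlier classes by zero. We call this \emph{padding}. It makes the origin zero unless $u=u'$.

\begin{proposition}\label{prop:maps}
\begin{itemize}
\item[(a)] A thread of degree $(u_0,\dots,u_N)$ whose end is a cycle gives a $G$-map $X_+\to\Sigma^u\uH$ whose underlying class is the origin.
\item[(b)] Let $1\le e\le N$. Threads of degrees $u$ and $u'$ with ends $z$ and $dz$ give a $G$-map $X_+\to B(u,u')$ whose two underlying classes are unit multiples of the origins.
\end{itemize}
\end{proposition}

\begin{proof}
Adding a $t$-torsion class to $h^i$ does not change its restriction to $X_{i+1}$, so we may assume $\bar h^{i-1}=h^i|$. Put $f_0=h^0$. For $0<i<e$, compare the images of $h^{i-1}$ and $h^i$ in the Tate cohomology of $X_i$. They differ by a class $h+\eta\,dh=-D(\eta h)$, where $h\in H^{\geq u_i+2}(X_i)[t^{\pm1}]$. The class $\eta h$ lifts nonequivariantly to $\Sigma^{u_i+1}\tau_{\geq1}R$. Its circle transfer lifts the difference equivariantly to $\Sigma^{u_i}\tau_{\geq1}R$. Let $f_i$ be $h^i$ plus this lift. Then $f_i$ is compatible with $f_{i-1}$, and it has the same image as $h^i$ in the next Tate construction. This defines compatible $f_i$ for all $i<e$.

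In (a), the last class has $C_p$-order $u_N$, because its leading term is a cycle. It therefore lifts to $\Sigma^{u_N}R$, and no equivariance is required of $f_N$.

In (b), write $B=B(u,u')$. For $i<e$, the module $\Phi^iB$ is free on two equivariant generators of opposite parity. The equivariant homotopy of $\F^{tC_p}$ is $\F[t^{\pm1}]$, which is even, so the gluing maps between these modules are diagonal. The two threads thus give $f_i$ for $i<e$.

We have $\Phi^eB=F(\T_+,\Sigma^{u_e}R)$. Equivariant maps into it are nonequivariant Tate classes of $C_p$-order $u_e$. Its base change $F(\T_+,\Sigma^{u_e}\F^{tC_p})\simeq(\Phi^{e-1}B)^{tC_p}$ is free on $1$ and $\eta$. By parity, this basis agrees with the previous one up to units of $\F[t^{\pm1}]$. After rescaling one thread, Lemma \ref{lem:components} provides $f_e$. Finally, $(\Phi^eB)^{tC_p}$ and all later $\Phi^iB$ vanish.
\end{proof}

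\subsection{Recognizing equivalences}

Call a finite $\uH$-module $M$ \emph{locally free} if each $\Phi^iM$ is a free $\Phi^i\uH$-module after forgetting the group action. Let $\mathcal P_i(M)$ be the Poincar\'e polynomial of a basis. For a finite $G$-complex $Y$, the module $\uH\wedge Y_+$ is locally free, and $\mathcal P_i$ is the Poincar\'e polynomial of $Y_i$. The modules $\Sigma^u\uH$ and $B(u,u')$ are locally free, as are their smash products. The next lemma adapts the criterion for $C_p$ in \cite{SW}.

\begin{lemma}\label{lem:detect}
Let $f:M\to M'$ be a map of locally free modules which is an underlying equivalence. If $\mathcal P_i(M)\le\mathcal P_i(M')$ coefficientwise for every $i$, then $f$ is an equivalence.
\end{lemma}

\begin{proof}
For finite $M$, the map $\Phi^{i+1}M\otimes_R\F^{tC_p}\to(\Phi^iM)^{tC_p}$ is an equivalence, as one checks on orbits. Modulo its nilradical, $\pi_*R$ is a polynomial ring $\F[b]$, and $\F^{tC_p}=R[b^{-1}]$.

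Suppose that $\Phi^if$ is an equivalence. Then $\Phi^{i+1}f$ gives a homogeneous matrix over $\F[b]$ which is invertible over $\F[b^{\pm1}]$. The matrix is square, so the two polynomials $\mathcal P_{i+1}$ are equal. Its determinant is therefore a nonzero element of degree zero. So $\Phi^{i+1}f$ is an equivalence, and we conclude by induction.
\end{proof}

\subsection{The fixed point spaces}

\begin{lemma}\label{lem:fixed}
The Poincar\'e polynomial of $(\F[S^V]_W)^{G_i}$ is bounded by that of the monomials of weight at most $W$ in
$$\Adm(n_i)\ \sqcup\coprod_{1\le e\le i}\ \coprod_{n_e<j\le n_{e-1}}\Adm(j),$$
where weights in the $e$-th part are multiplied by $p^{i-e+1}$.
\end{lemma}

\begin{proof}
A fixed point is a sum of $G_i$-orbits. Sort the orbits by isotropy. This identifies the associated graded of the weight filtration with the smash product of the associated gradeds for $S^{n_i}$ and for the spaces
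$$Y_e=(S^{V^{G_{e-1}}}/S^{V^{G_e}})/G_i,\qquad 1\le e\le i.$$
A point of $Y_e$ represents an orbit of size $p^{i-e+1}$. The space $Y_e$ is $\Sigma^{n_e+1}L_+$, for a possibly empty lens space $L$ of dimension $n_{e-1}-n_e-1$. Now apply Lemma \ref{lem:weights}(a).
\end{proof}

\section{Equivariant degrees of admissible words}\label{sec:words}

\subsection{Lifting words}

Given a \emph{parameter} $c\geq0$, put
$$k^*=k+\min\{(p-1)k,\ c\}.$$
This is strictly increasing in $k$ and weakly increasing in $c$. For $\epsilon\in\{0,1\}$, checking the two cases of the minimum gives
\begin{equation}\label{eq:star}
(pk+\epsilon)^{*}=p(k^*+\epsilon),
\end{equation}
where the left side is formed with the parameter $c+(p-1)(k^*-k+\epsilon)$.

Suppose $n_{e-1}-n_e$ is even. A word $w$ on degree $n_e$ has a \emph{lift} $w^*$ on degree $n_{e-1}$, defined by $\emptyset^*=\emptyset$ and
$$(\beta^\epsilon P^kv)^*=\beta^\epsilon P^{k^*}v^*,\qquad\text{with parameter }c=\tfrac12(|v^*|-|v|).$$
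By \eqref{eq:star}, lifting preserves runs and embeds $\Adm(n_e)$ in $\Adm(n_{e-1})$. The \emph{history} of $w$ is the sequence of degrees of its iterated lifts,
$$\mathbf h(w)=(|w^{*\cdots*}|,\dots,|w^*|,|w|),$$
indexed by $0,\dots,e$. Lowering indices in $w$ can only lower the indices of its lifts, and the successive differences in its history.

\subsection{Singles and pairs}

Continue to assume that $n_{e-1}-n_e$ is even. We give each word in $\Adm(n_{e-1})$ an \emph{order}, and divide these words into \emph{singles} and \emph{pairs}. A pair of order $m$ has a \emph{source}, of order $m$, and a \emph{target}, of order $m-1$. The source is the member whose degree has the parity of $m$.

For a single or a source $w$, write
$$n=|w|,\qquad m=\ord w,\qquad a=\lfloor m/2\rfloor,\qquad c=(n-m)/2,$$
form $k^*$ with this parameter, and put
$$\mu(l)=\max\{\lceil(p-1)l/p\rceil,\ (p-1)(l-c)\}.$$
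Then $\mu(k^*)=(p-1)k$. On the remaining indices $l<a^*$, the function $\mu$ takes the values $1,2,\dots,\min\{c,(p-1)a\}$ in turn. When $p=2$ we also use, for any $n\geq m$,
$$\kappa(l)=\max\{\lceil l/2\rceil,\ l-m,\ l-(n-m)\},\qquad k^\circ=k+\min\{k,n-m\}.$$
Here $\kappa(k^\circ)=k$ for $1\le k\le m$, and on the remaining $1\le l\le n$ the function $\kappa$ takes the values $1,\dots,n-m$ in turn.

\begin{construction}\label{con:rules}
The empty word is single, of order $n_e$. The children of each single or pair are sorted as follows. Only admissible words are considered.
\begin{itemize}
\item[(R1)] Let $w$ be single. The child $\beta^\epsilon P^{k^*}w$, for $2k+\epsilon\le m$, is single of order $m+qk+\epsilon$. If $l<a^*$ is not of the form $k^*$, then $(P^lw,\beta P^lw)$ is a pair of order $m+2\mu(l)$.

\item[(R2)] Let $p$ be odd, and let $(w,w')$ be a pair with source $w$. For $l\le a^*$ with $P^lw$ admissible, put $w_{l,0}=P^lw$ and $w_{l,1}=P^{l+1}w'$. If $l<a^*$ or $2a+\epsilon<m$, then $(w_{l,\epsilon},\beta w_{l,\epsilon})$ is a pair of order $m+2\mu(l)+\epsilon$. If $2a+\epsilon=m$, then $w_{a^*,\epsilon}$ is single of order $m+qa+\epsilon$, and is called the \emph{top child}.

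\item[(R3)] Let $p=2$, and let $\{v,v'\}$ be a pair of order $m$ with $n=|v|=|v'|+1$. For $l<\min\{n,2m\}$ with $Sq^lv$ admissible, $\{Sq^lv,Sq^lv'\}$ is a pair of order $m+\kappa(l)$. If $v=\beta v'$ has last index $k$, then $\{Sq^{4k+1}v',Sq^{4k}v'\}$ is a further pair, of order $m+\kappa(4k)$. The \emph{top child} is single of order $2m$. It is $Sq^nv$ if $n\le2m$, and otherwise it is $Sq^{2m}$ applied to the member of even degree.

\item[(R4)] The remaining children of any word $v$ form \emph{norm pairs}. The norm pair of order $j$, where $j$ has the parity of $|v|$, consists of the children whose last letters have sizes $j-1$ and $j$.
\end{itemize}
\end{construction}

Apart from the norm pairs of even order, the two members of a pair have the same index sequence, and for odd $p$ the target is $\beta$ applied to the source.

\begin{lemma}\label{lem:rules}
These rules sort each word exactly once, and all pairs have order at least $2$. The singles are the lifts $w^*$ of the words $w\in\Adm(n_e)$, with $\ord w^*=|w|$, together with a sequence $x_1,x_2,\dots$ for each pair. Here $x_1$ is the top child, and $x_{r+1}$ is the only single child of $x_r$. If the pair has order $m$, then $\ord x_r=|\phi^rz|$ for $|z|=m$.
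\end{lemma}

\begin{proof}
A single, or a source when $p$ is odd, with last letter $\beta^\epsilon P^l$ has order at least $2l+2\epsilon$. This follows from the rules, since $l-\mu(l)\le\lfloor l/p\rfloor$ and $a^*\le pa$. As $a^*=\min\{pa,\lfloor n/2\rfloor\}$, it follows that $P^{a^*}w$ is admissible for every such nonempty $w$. Likewise, the last letter of $v$ in (R3) has size at most $m$, so the top child there is admissible.

We list the children left for (R4), writing $\delta=m-2a$.
\begin{itemize}
\item For $w$ in (R1) or (R2), they are those of size greater than $2a^*+\delta$.
\item For a target $\beta w$ in (R2), they are those of size greater than $2a^*+\delta+1$.
\item For the target of a norm pair of even order, all children are left.
\item For the other words in (R3), they are those of size at least $2m$, apart from the top child.
\end{itemize}
In each case the sizes form an interval of even length ending at the degree of the parent. So (R4) applies. The bound on the orders is immediate from the rules.

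By \eqref{eq:star}, the singles descending from the empty word through (R1) are exactly the lifts. For a top child, the least admissible index is its own $a^*$. This is \eqref{eq:star} for odd $p$, and is immediate from (R3) for $p=2$. Its order is even, so (R1) gives it one single child, of $p$ times that order. By \eqref{eq:star} this repeats.
\end{proof}

When $p=2$, we also define a function $o$ on $\Adm(n_{e-1})$, with no assumption on parity:
$$o(\emptyset)=n_e,\qquad o(Sq^lw)=o(w)+\kappa(l),\quad\text{where }(n,m)=(|w|,o(w)).$$
If $n_{e-1}-n_e$ is even, then $o=\ord$ on singles, while $o(v)=m$ and $o(v')=m-1$ on a pair as in (R3). This follows by induction, on substituting the letters of (R1) and (R3) into $\kappa$. For (R4), the list in the proof above shows that each leftover child $Sq^lv$ has $l\geq2o(v)$, so that $o(Sq^lv)=l$. Thus $o$ and $\ord$ differ only by exchanges within pairs.

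\subsection{Counting}

\begin{proposition}\label{prop:count}
\begin{itemize}
\item[(a)] Suppose $n_{e-1}-n_e$ is even. There is an injection from $\coprod_{n_e<j\le n_{e-1}}\Adm(j)$ to the words of $\Adm(n_{e-1})$ which are not lifts. It increases length by one and takes degree to order.
\item[(b)] Suppose $p=2$. There is an injection from $\Adm(n_e)\sqcup\coprod_{n_e<j\le n_{e-1}}\Adm(j)$ to $\Adm(n_{e-1})$ taking degree to $o$. It preserves length on $\Adm(n_e)$ and increases it by one elsewhere.
\end{itemize}
\end{proposition}

\begin{proof}
We insert one letter into each word. First let $p$ be odd. Call a pair \emph{inherited} if it arises from (R2) with $l$ of the form $k^*$, and \emph{new} otherwise. The index of a pair is the last index of its source. Let $\rho(v)$ be the number of new pairs among the children of $v$. We establish three facts.

(1) \emph{In order of increasing index, these new pairs have orders $|v|-2\rho(v)+2,\dots,|v|-2,|v|$.} Indeed, by the values of $\mu$ and the list in Lemma \ref{lem:rules}, $\ord P^lv$ increases by two at the index of each new pair. It is otherwise constant until it reaches $|v|$, and no new pairs occur after that.

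(2) \emph{If $v_1$ is a child of $v$ with last index $l$, then $\rho(v_1)$ is the number of new pairs of index greater than $l$ among the children of $v$.} For a single or source with last index $l$, admissibility excludes exactly the first $(p-1)l$ possible new pairs. So $\rho=\max\{0,c-(p-1)l\}$, which gives
$$\rho(P^lv)=\max\{0,\tfrac12(|v|-\ord P^lv)\}.$$
By (1), this is the required number. It remains to see that $\rho(\beta P^lv)=\rho(P^lv)$, where $P^0v$ means $v$. If $\beta P^lv$ is single, the two words have the same parameter. If they form a pair, the new pairs below the target are those below the source with orders raised by one. Otherwise $\beta P^lv$ is the target of a norm pair of even order. Then $\ord P^lv=2l$, and counting all children of the target gives $\rho=|v|/2-l$.

(3) \emph{Take a new pair of order $m$ and index $l$, and a word $w\in\Adm(m-1)$ which is empty or has first index at least $l$. Then $w$ determines a string of inherited descendants, ending in a pair of order $|w|+1$.} For a letter $\beta^\epsilon P^k$ of $w$, we pass to the pair with source $w_{k^*,\epsilon}$. The first step is admissible because $c\geq(p-1)l$ by (1), so that $l^*=pl$. The later steps are admissible by \eqref{eq:star}.

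Now let $j=n_{e-1}-2\delta>n_e$ with $\delta\geq0$, and let $w\in\Adm(j-1)$. Starting from the empty word in $\Adm(n_{e-1})$, append the letters of $w$ for as long as the result has $\rho>\delta$. Let $v$ be the word reached. Among its children, choose the new pair which is followed by exactly $\delta$ others. By (1) it has order $|v|-2\delta$. By (2), the next letter of $w$, if there is one, has index at least that of this pair. So (3) applies to the remaining letters and produces a pair of order $|w|+1$. We can recover $j$ and $w$ from this pair by finding the most recent new pair in its ancestry.

Send $w$ to the target of this pair. Send the same string of letters in $\Adm(j)$ to the source, and send its image under $\phi^r$ to $x_r$. This proves (a) for odd $p$.

For $p=2$, use words in place of pairs. Call $Sq^lv$ inherited if $l=k^\circ$ with $k\le o(v)$, and new otherwise. The last letter of any word $v$ has size $l\le o(v)$, and admissibility excludes the first $l$ possible new children. Thus the new children have consecutive values of $o$ ending at $|v|$, and
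$$\rho(Sq^lv)=\max\{0,|v|-o(Sq^lv)\}.$$
These are the analogues of (1) and (2). After a new letter $Sq^l$ we have $l^\circ=2l$, and after an inherited letter $Sq^{k^\circ}$ we have $(2k)^\circ=2k^\circ$. This gives (3) for the words in $\Adm(o)$ whose first letter has size at least $l$. The same insertion, with $\delta=n_{e-1}-j$, now applies to $\Adm(j)$. Words of $\Adm(n_e)$ are sent to words with only inherited letters. This proves (b). Part (a) follows by removing the lifts, since $o$ and $\ord$ take the same values with the same multiplicities in each length.
\end{proof}

\subsection{Free words and chains}

\begin{definition}\label{def:chains}
Apply Construction \ref{con:rules} for $1\le e\le N$ if $p$ is odd, and for $1\le e<N$ if $p=2$. Each pair in $\Adm(n_{e-1})$ gives a \emph{chain of level $e$}. It consists of the odd degree member $y_0$, the even degree member $x_0$, and the singles $x_1,x_2,\dots$ of Lemma \ref{lem:rules}. Put
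\begin{align*}
u(x_r)&=\big(\mathbf h(x_r),\ \ord x_r,\ \ord x_{r-1},\ \dots,\ \ord x_0\big),\\
u(y_0)&=\big(\mathbf h(y_0),\ \ord y_0\big),\\
u(y_{r+1})&=\big(u(y_r)+(p-1)u(x_r),\ \ord y_0\big).
\end{align*}
Thus $u(x_r)$ and $u(y_r)$ are indexed by $0,\dots,e+r$. We give $y_r$ the weight of $x_r$.

For odd $p$, the \emph{free words} are the $w\in\Adm(n_N)$, with $u(w)=\mathbf h(w)$. For $p=2$, they are the $w\in\Adm(n_{N-1})$, with $u(w)=(\mathbf h(w),o(w))$.
\end{definition}

By Lemma \ref{lem:rules}, the iterated lifts of the free words and of the members of the chains partition $\Adm(n_0)$.

\section{Steenrod operations and fixed points}\label{sec:ops}

\subsection{Operations of high order}

\begin{lemma}\label{lem:ops}
Let $h\in H^*_\T X$ have bidegree $(n,m)$, and define $a$, $c$, $k^*$, and $\mu$ as above.
\begin{itemize}
\item[(a)] Let $l\le a^*$, or let $l=k^*$ for any $k\geq0$. If $p=2$, assume that $\bar h$ is a cycle. There is a class $P^{[l]}h$ of order $m+2\mu(l)$ with underlying class $P^lh|$. For $l=k^*$, its leading term is $P^k\bar h$.
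\item[(b)] The pair $(h,\beta h)$ is linked. If $\bar h$ is a cycle, then $\beta h$ has order $m+1$, with leading term $\equiv\beta\bar h$.
\item[(c)] For odd $p$, put $Q=P^1\beta-\beta P^1-t^{p-1}\beta$. Then $Qh$ has order $m+1$ and leading term $-\beta\bar h$.
\item[(d)] Let $2\le j\le n$ with $n-j$ even. There is a linked pair of order $j$ whose underlying classes are, up to sign, the letters of sizes $j-1$ and $j$ applied to $h|$. For odd $j$ it has the form in (b).
\end{itemize}
\end{lemma}

\begin{proof}
For an integer $s$, put
$$P^l_sh=\sum_i\binom si t^{(p-1)i}P^{l-i}h.$$
Take $s=\nu-1-c$. By the Cartan formula, $P^l_sh$ restricts on the fixed points to
$$\sum_{b,k}\binom{\nu-1-b}{l-k}\,t^{\,c-b+(p-1)(l-k)}P^kh_b,$$
with $P^k$ interpreted as in \eqref{eq:twist}. The coefficient vanishes unless
\begin{equation}\label{eq:support}
b\geq\nu\qquad\text{or}\qquad k\geq l-\nu+1+b.
\end{equation}
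For odd $p$, the term $(b,k)$ has order $m+2b+qk$.

For $l=k_0^*$, take $\nu=l-k_0+1$. Then either $\nu>c$ or $2\nu>qk_0$. So the only term of order at most $m+qk_0$ is $P^{k_0}\bar h$, with coefficient one. For the other $l\le a^*$, take $\nu=\mu(l)=l-\lfloor l/p\rfloor$. Then $q(l-\nu+1)\geq2\nu$, so all terms have order at least $m+2\nu$. When $p=2$, there are extra terms $t\beta P^{k-1}dh_b$ of order $m+2b+2k-2$. These have $b,k\geq1$, and so do not affect either conclusion. This proves (a).

Part (b) follows from \eqref{eq:twist}. The operation $Q_1=P^1\beta-\beta P^1$ is a derivation with $Q_1\eta=t^p$ and $Q_1t=0$. It therefore acts on $H^*(Z)[t]$ as $Q_1+t^pd$. The terms involving $d$ cancel in $Q$, which gives (c).

For (d), use the trivial order $m\in\{0,1\}$, so that $c=\lfloor n/2\rfloor$. Put $l=\lfloor j/2\rfloor$ and $s=l-1-c$. By \eqref{eq:support} and instability, only the terms with $b\geq l$ survive in $P^l_sh$. So this class has order $j$, with leading term $\equiv(-1)^lh_l$. If $j$ is odd, apply (b). If $j$ is even, the terms of $P^{l-1}_sh$ with $b<l$ have $k=b$. They are $p$-th powers times powers of $t$, and $\beta$ kills them. Hence $-\beta P^{l-1}_sh$ has order $j-1$ and leading term $(-1)^ldh_l$.
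\end{proof}

\begin{lemma}\label{lem:ops2}
Let $X$ be a $C_2$-space, and let $g\in H^n_{C_2}X$ have $C_2$-order $m$. For $1\le l\le n$ there is an integer $s$ such that
$$Sq^{[l]}g=\sum_i\binom si\eta^iSq^{l-i}g$$
has $C_2$-order $m+\kappa(l)$. For $l=k^\circ$ we may take $s=l-k-(n-m)$, and the leading term is then $Sq^k\bar g$. If $X$ is a $\T$-space, the components of $Sq^{[l]}g$ have underlying classes
$$Sq^lg_0|\qquad\text{and}\qquad Sq^lg_1|+s\,Sq^{l-1}g_0|.$$
\end{lemma}

\begin{proof}
Expand $g$ on the fixed points in powers of $\eta$, with coefficients in degrees $m+b$, and take $s=\nu-1-(n-m)$. The surviving terms again satisfy \eqref{eq:support}. They now have order $m+b+k$, and vanish if $k>m+b$. Take $\nu=l-k+1$ if $l=k^\circ$. Otherwise take $\nu=\kappa(l)$, for which $l-\nu+1=\min\{\nu,m+1\}$. The claims on orders follow as before. The last statement follows by applying $D$, which commutes with the squares.
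\end{proof}

\subsection{Realizing the rules}

\begin{proposition}\label{prop:realize}
Let $\iota\in H^*_\T X$ have bidegree $(n_{e-1},n_e)$. There are classes $h_w$ of bidegree $(|w|,\ord w)$, for $w\in\Adm(n_{e-1})$, with the following properties.
\begin{itemize}
\item The class $h_w|$ is a combination of words led by $w$, applied to $\iota|$.
\item Each pair gives a linked pair, and the leading term of each single is a cycle.
\item If the source of a pair has leading term $z$, then $\bar h_{x_r}\equiv\pm\phi^rz$.
\end{itemize}
\end{proposition}

\begin{proof}
We follow the rules, starting with $h_\emptyset=\iota$. Rule (R1) is realized by Lemma \ref{lem:ops}(a) and (b), and (R4) by Lemma \ref{lem:ops}(d).

For (R2), assign $Q^\epsilon P^{[l]}h_w$ to $w_{l,\epsilon}$, and assign its Bockstein to the target. The orders, and the leading term of the top child, are given by Lemma \ref{lem:ops}. For $\epsilon=1$ we have $h_{w'}=\beta h_w$, and by the Adem relations the underlying class is
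$$P^{l+1}h_{w'}|-\beta P^{l+1}h_w|.$$
The last letter starts a new run, so the second term has smaller type. Hence this class is led by $P^{l+1}w'$.

For (R3), put $g=h_v+\eta h_{v'}$. By Lemma \ref{lem:components}, it has $C_2$-order $m$ and $\bar g\equiv z$. Realize $\{Sq^lv,Sq^lv'\}$ by the components of $Sq^{[l]}g$, and the further pair by those of $Sq^{[4k]}g$. The extra term $s\,Sq^{l-1}h_v|$ has a smaller last index if $l$ is even. If $l$ is odd it has smaller type, since it has no Bockstein in the last run. Also, $Sq^{4k}v$ has the type of $Sq^{4k+1}v'$. So these classes are led by the required words.

For the top child, use $g^2$ if $n\le2m$. Otherwise use the component of $Sq^{[2m]}g$ of even degree. In both cases the leading term is $\equiv z^2$.

Finally, $\phi z$ is a cycle, and the $p$-th power of a boundary is a boundary. So (R1) gives the stated leading terms for all the $x_r$.
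\end{proof}

\subsection{Passing a pair to the next fixed point space}

For $z\in H^mX$, define a cycle of degree $|\phi z|-1$ by
$$\psi z=\begin{cases}z^{p-1}dz&p\text{ odd},\ m\text{ even},\\ z(dz)^{p-1}-P^{(m-1)/2}z&p\text{ odd},\ m\text{ odd},\\ z\,dz+Sq^{m-1}z&p=2.\end{cases}$$
The classes $\phi z$ and $\psi z$ appear in the work of B\"okstedt and Ottosen on free loop spaces \cite{BO,Ottosen}. We need their orders.

\begin{lemma}\label{lem:loop}
Let $X$ be a $\T$-space and let $z\in H^mX$, with $m\geq2$. There is a linked pair of order $m$ whose underlying classes are $\phi z$ and $\psi z$, up to units and boundaries. Let $z_1$ and $dz_1$ be its leading terms. For each $r\geq2$ there is also a class with underlying class $\phi^rz$ and leading term $\phi^{r-1}z_1$, up to units and boundaries.
\end{lemma}

\begin{proof}
It suffices to treat the universal example $L=\operatorname{Map}(\T,K(\F,m))$. Let $A$ be the free graded commutative algebra on the free module over the Steenrod algebra generated by $z$ and $dz$. Then $H^*L$ is the quotient of $A$ by the instability relations.

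For odd $p$, these relations begin in degree $|\psi z|$ if $m$ is even, and in degree $|\psi z|-1$ if $m$ is odd. The $d$-homology of $A$ is generated by the classes $x^p$ and $x^{p-1}dx$, where $x$ runs over the even degree operations on $z$. For $p=2$, the first relation is $(dz)^2=Sq^{m-1}dz$, and the $d$-homology of $A$ is generated by the squares of the operations on $z$. The long exact sequence now shows that the reduced $d$-homology of $H^*L$ vanishes below degree $|\psi z|$. It also shows that this homology is spanned by $\psi z$ in that degree when $m$ is even or $p=2$.

Consequently $\psi z$ survives the Borel spectral sequence. Moreover, every reduced class in $H^*_\T L$ of degree less than $|\psi z|$ is $t$-torsion: subtract a torsion class with the same underlying boundary, divide by $t$, and repeat.

Suppose $m$ is even or $p=2$. Pull back the external Steenrod power of $z$ along the $C_p$-map $L\to L^p$ given by the $p$ rotations. This gives a class $g\in H^{pm}_{C_p}L$ with underlying class $z^p$. On $L^{C_p}\cong L$ it restricts to the total power operation \cite[Chapter VII]{SE}. So $g$ has $C_p$-order $m$, and its leading term is a unit times the fundamental class.

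By Lemma \ref{lem:components}, the components of $g$ give a linked pair of order $m$. The class $g_1$ restricts nontrivially to the fixed points, so it is not $t$-torsion. By the previous paragraphs, $g_1|$ is not a boundary, and so it is $\equiv$ a unit times $\psi z$. For $r\geq2$ use $g^{p^{r-1}}$, which lies in $\ker D$.

Suppose $p$ and $m=2a+1$ are odd. Choose $h\in H^*_\T L$ with $h|=\psi z$. Since $L^{C_p}$ is $(m-2)$-connected and $|h|$ is odd, $h$ has order $m$. The identity
$$\beta\big(z(dz)^{p-1}\big)=d\big(z\,\beta z\,(dz)^{p-2}\big)$$
shows that $\beta h|\equiv-\phi z$. So $(h,\beta h)$ is the required pair. The class $h$ has bidegree $(2pa+1,2a+1)$, so $a^*=pa$. By Lemma \ref{lem:ops}, $QP^{[pa]}h$ has leading term $-\phi\bar h$. Its underlying class is $P^{pa+1}\beta h|=(\beta h|)^p\equiv-\phi^2z$. Its iterated $p$-th powers handle the larger $r$.
\end{proof}

\section{The homology of $K_V$}\label{sec:main}

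\begin{theorem}\label{thm:main}
With the free words and chains of Definition \ref{def:chains}, there is an equivalence of $\uH$-modules
$$\uH\wedge K_{V+}\simeq\bigwedge_wT(w)\wedge\bigwedge_\chi C(\chi).$$
The infinite smash product over $\uH$ is the colimit of the finite ones along the unit summands.
\end{theorem}

\begin{proof}
If $V$ is orientable, extend it to a representation of $\T$ and put $X=K_V=\F[S^V]$. Otherwise $p=2$ and $V+\sigma$ extends, and we put $X=\Omega\F[S^{V+\sigma}]$. In that case, multiplication by the orientation class $u_\sigma\in\pi_{1-\sigma}\uH$ gives a $G$-map $K_V\to X$, which is an equivalence on the fixed points of proper subgroups.

The fundamental class, followed by the projections $R\to\F$, gives classes $\iota_i\in H^{n_i}_\T X_i$. After rescaling, the gluing conditions say that $\iota_{i-1}$ has order $n_i$ and leading term $\iota_i|$. When $p=2$ we use this only for $i<N$. At the last step we use instead that $\iota_{N-1}$ has $C_2$-order $n_N$ on $K_V$.

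\medskip
\emph{Step 1: threads for words.} Let $w$ be any word on degree $n_i$. Applying Lemma \ref{lem:ops}(a) and (b) letter by letter gives a class on $X_{i-1}$ with underlying class $w^*\iota_{i-1}|$ and leading term $\equiv w\iota_i|$. Repeating this with $w^*$ gives a thread of degree $\mathbf h(w)$. Its origin is the iterated lift of $w$, and its end is $\equiv w\iota_i|$.

Now let $\xi$ be led by $w$. Padding and adding the threads of its words gives a thread of degree $\mathbf h(w)$ with end $\equiv\xi\iota_i|$. Lifting preserves runs and is monotone, so its origin is led by the iterated lift of $w$.

\medskip
\emph{Step 2: threads for chains.} Take a chain of level $e$. Append the classes of Proposition \ref{prop:realize} to the threads of Step 1. This gives threads for $y_0,x_0,x_1,\dots$ which end on $X_e$.

Suppose inductively that we have threads for $y_s,x_s,x_{s+1},\dots$ ending on $X_{e+s}$. Suppose also that the last classes of $y_s$ and $x_s$ form a linked pair $(h,h')$ of order $m$ with $\bar h=z$, and that $x_{s+r}$ ends in $\phi^rz$ up to units and boundaries. We construct a thread for $y_{s+1}$ of degree $u(y_s)+(p-1)u(x_s)$ with end $\equiv\psi z$. Start from the termwise product $y_sx_s^{p-1}$.

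If $p$ is odd and $m$ is even, no change is needed.

If $p$ and $m$ are odd, then $|h'|=|h|+1$. Subtract $t^jP^{[a^*]}h$ from the last class, with $j$ determined by degrees. Since $2a^*<|h|$, we have $j>0$, so the underlying class is unchanged.

If $p=2$, let $g$ be the $C_2$-class with components $h$ and $h'$ in the appropriate order, and let $n=|g|$. Replace the last class by the first component of
$$g\,Dg+\eta^jSq^{[(m-1)^\circ]}g,\qquad j=\max\{0,n-2m+1\}.$$
By Lemmas \ref{lem:components} and \ref{lem:ops2}, this has order $2m-1$ and leading term $\equiv\psi z$. Its underlying class is unchanged unless $j=0$, when it gains the term $Sq^{n-1}g_0|$. That can happen only when $s=0$ and the pair is not a norm pair, so $x_0$ and $y_0$ have the same index sequence. Adding one letter at most doubles each successive difference in a history. So the threads of the words in $Sq^{n-1}g_0|$ can be padded to degree $\mathbf h(x_0)+\mathbf h(y_0)$, and we add them to the earlier classes.

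Lemma \ref{lem:loop} now extends the threads of $y_{s+1},x_{s+1},x_{s+2},\dots$ to $X_{e+s+1}$. After rescaling, they satisfy the inductive hypothesis. In this way we obtain threads of degrees $u(x_r)$ and $u(y_r)$ for every $r$.

\medskip
\emph{Step 3: maps to the summands.} Multiply the threads of $x_r$ and $y_r$ by the truncated thread of $\prod_{s\geq r}x_s^{j_s}$. On $X_{e+r}$, the end of $x_s$ is a cycle for $s>r$, and $j_r+1$ is a unit. So $d$ takes one of the two resulting ends to a unit multiple of the other. If $e+r\le N$, Proposition \ref{prop:maps}(b) gives a map to the corresponding summand of $C(\chi)$. If $e+r>N$, truncate the threads and apply Proposition \ref{prop:maps}(a) to each. In the nonorientable case we precompose with $K_V\to X$.

For odd $p$, Step 1 and Proposition \ref{prop:maps}(a) give a class in degree $u(w)$ for each free word. Its powers map to the summands of $T(w)$.

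For $p=2$ and $w=Sq^{l_r}\cdots Sq^{l_1}$ free, put $g=Sq^{[l_r]}\cdots Sq^{[l_1]}\iota_{N-1}$. It has $C_2$-order $o(w)$ on $K_V$. By Lemma \ref{lem:ops2}, $g_0|$ is the word $w$, and $g_1|$ is a sum of words obtained by lowering one letter of $w$ by one. By Step 1 and padding, these are ends, modulo boundaries, of threads of degrees $\mathbf h(w)$ and $\mathbf h(w)-1$. The first paragraph of the proof of Proposition \ref{prop:maps} then gives compatible families $(f_i)_{i<N}$ and $(f'_i)_{i<N}$ whose last members project to $g_0$ and $g_1$.

Regard $\eta$ as a class in $H^1B(G/G_{N-1})$, and form the $G$-equivariant family $f_i+\eta f'_i$. Its image in the last Tate construction is that of $g$, which lifts to $\Sigma^{o(w)}R$. We obtain a map $K_{V+}\to\Sigma^{u(w)}\uH$ whose underlying class is the iterated lift of $w$.

Expand the right side of the theorem as a wedge $\bigvee_\alpha E_\alpha$, where each $E_\alpha$ is a finite smash product of spheres and two-cell modules. Each $E_\alpha$ has a weight, and there are finitely many of each weight. Using the diagonal of $K_V$, we now have a map $\uH\wedge K_{V+}\to E_\alpha$ for every $\alpha$.

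\medskip
\emph{Step 4: the equivalence.} Let $E_{\le W}$ be the wedge of the $E_\alpha$ of weight at most $W$. We apply Lemma \ref{lem:detect} to
$$f_W:\uH\wedge(\F[S^V]_W)_+\to E_{\le W}.$$

The underlying classes of the free words and of the members of the chains are led by the words of $\Adm(n_0)$, each occurring once. So they form a basis of $F(n_0)$. The underlying classes of $f_W$ are the monomials of weight at most $W$ in this basis, up to units and up to products of the same weight with fewer factors. By Theorem \ref{thm:CS} and Lemma \ref{lem:weights}(b), they are independent in $H^*\F[S^V]_W$. By Lemma \ref{lem:weights}(a), they span. So $f_W$ is an underlying equivalence.

The polynomial $\mathcal P_i(E_{\le W})$ counts the monomials of weight at most $W$ in the following generators.
\begin{itemize}
\item The free words and the chains of level greater than $i$ together contribute $\Adm(n_i)$, with the usual degrees and weights.
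\item A chain of level $e\le i$ contributes $y_s,x_s,x_{s+1},\dots$, where $s=i-e$. Indeed, the cells of the summands of $C(\chi)$ with $r\geq s$ are exactly the nontrivial monomials in these elements. Their $i$-th degrees are $\ord y_0,\ord x_0,\ord x_1,\dots$, and their weights are $p^s$ times those of $y_0,x_0,x_1,\dots$.
\end{itemize}
By Proposition \ref{prop:count}(a), these generators contain a copy of the set in Lemma \ref{lem:fixed}, with the same degrees and weights. When $p=2$ and $i=N$, the first item is replaced by the free words in degrees $o(w)$, and Proposition \ref{prop:count}(b) supplies both $\Adm(n_N)$ and the part with $e=N$. So the inequality in Lemma \ref{lem:detect} holds, and $f_W$ is an equivalence.

The maps $f_W$ are compatible. Hence each inclusion in the weight filtration splits after smashing with $\uH$, with complement the wedge of the $E_\alpha$ of the next weight. Passing to the colimit proves the theorem.
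\end{proof}

The corollary in the introduction is the case $p=2$, $N=1$.

\begin{example}\label{ex:C2}
Let $G=C_2$. For $V=\sigma$, the generators lie in degrees $\sigma$ and $2^i(1+\sigma)$, as in \cite{HK,Petersen}. For $V=1+2\sigma$, the words $Sq^1$, $Sq^2$, and $Sq^3$ lie in degrees
$$2+2\sigma,\qquad 2+3\sigma,\qquad 3+3\sigma.$$
This can be checked directly. The weight two quotient of $K_V$ is $S^{V+1}\wedge\mathbb P(V)_+$, and the projective plane $\mathbb P(V)$ has generators in degrees $0$, $\sigma$, and $1+\sigma$. The last two degrees differ by a Kronholm shift from the degrees $3+2\sigma$ and $2+4\sigma$ on the $E^2$-page of the bar spectral sequence, which are the ones listed in the preprint version of \cite{Petersen}.
\end{example}

\begin{example}
Let $G=C_9$ and $V=1+\lambda_0+\lambda_1$, so that $(n_0,n_1,n_2)=(5,3,1)$. The summands of weight at most three are
$$\uH\vee\Sigma^{(5,3,1)}\uH\vee\Sigma^{(6,4,2)}\uH\vee B\big((9,5),(10,4)\big)\vee B\big((13,7,3),(14,8,2)\big).$$
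They correspond to $1$, $\iota$, $\beta\iota$, $\{P^1\iota,\beta P^1\iota\}$, and $\{P^2\iota,\beta P^2\iota\}$. The chain which begins with $\{P^1,\beta P^1\}$ has $x_1=P^5\beta P^1$. In weight nine it contributes $B\big((29,13,5),(30,14,4)\big)$.
\end{example}

\section{Related questions}\label{sec:questions}

\subsection{Hopf ring structure}
The modules $\uH\wedge K_{V+}$ form a Hopf ring in the homotopy category of $\uH$-modules, even though their homotopy groups are not flat. It would be useful to express its two products in terms of the decomposition above, extending the description of $K_{n\sigma}$ in \cite{Petersen}.

\subsection{Integer coefficients}
Cartan decomposed the integral chains of $K(\mathbb Z,n)$ into elementary complexes, using Bockstein pairs. The norm pairs of even order are not Bockstein pairs. We therefore expect an integral version of Theorem \ref{thm:main} for general $V$ to require pieces with more than two cells.

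\subsection{Other groups}
Our argument uses both the extension to the circle and the fact that the subgroups of $G$ are totally ordered. The dihedral groups, with $O(2)$ in place of $\T$, are a natural next case.

\begin{thebibliography}{99}

\bibitem{AMR} D. Ayala, A. Mazel-Gee, and N. Rozenblyum, \emph{Derived Mackey functors and $C_{p^n}$-equivariant cohomology}, arXiv:2105.02456.

\bibitem{BW} M. Behrens and D. Wilson, \emph{A $C_2$-equivariant analog of Mahowald's Thom spectrum theorem}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{BO} M. B\"okstedt and I. Ottosen, \emph{Homotopy orbits of free loop spaces}, Fund. Math. 162 (1999).

\bibitem{Cartan} H. Cartan, \emph{Alg\`ebres d'Eilenberg-MacLane et homotopie}, S\'eminaire Henri Cartan 7 (1954/55).

\bibitem{Dold} A. Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. 68 (1958).

\bibitem{dosSantos} P. F. dos Santos, \emph{A note on the equivariant Dold-Thom theorem}, J. Pure Appl. Algebra 183 (2003).

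\bibitem{HH} M. A. Hill and M. J. Hopkins, \emph{On the hyperreal dual Steenrod algebra}, arXiv:2602.11010.

\bibitem{HHR} M. A. Hill, M. J. Hopkins, and D. C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).

\bibitem{HK} P. Hu and I. Kriz, \emph{Real-oriented homotopy theory and an analogue of the Adams-Novikov spectral sequence}, Topology 40 (2001).

\bibitem{HKSZ} P. Hu, I. Kriz, P. Somberg, and F. Zou, \emph{The $\mathbb Z/p$-equivariant dual Steenrod algebra for an odd prime $p$}, arXiv:2205.13427.

\bibitem{Kronholm} W. C. Kronholm, \emph{A freeness theorem for $RO(\mathbb Z/2)$-graded cohomology}, Topology Appl. 157 (2010).

\bibitem{May} J. P. May, \emph{A general algebraic approach to Steenrod operations}, Lecture Notes in Math. 168, Springer, 1970.

\bibitem{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

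\bibitem{Ottosen} I. Ottosen, \emph{On the Borel cohomology of free loop spaces}, Math. Scand. 93 (2003).

\bibitem{Pan} K. Pan, \emph{Constant spectral Mackey functors and the equivariant Steenrod algebra}, arXiv:2610.05654.

\bibitem{Petersen} S. Petersen, \emph{The $H\underline{\mathbb F}_2$-homology of $C_2$-equivariant Eilenberg-MacLane spaces}, Algebr. Geom. Topol. 24 (2024), 4487--4518; preprint version arXiv:2206.08165.

\bibitem{SW} K. Sankar and D. Wilson, \emph{On the $C_p$-equivariant dual Steenrod algebra}, arXiv:2103.16006.

\bibitem{Serre} J.-P. Serre, \emph{Cohomologie modulo 2 des complexes d'Eilenberg-MacLane}, Comment. Math. Helv. 27 (1953).

\bibitem{SE} N. E. Steenrod and D. B. A. Epstein, \emph{Cohomology operations}, Ann. of Math. Studies 50, Princeton, 1962.

\bibitem{Voevodsky} V. Voevodsky, \emph{Motivic Eilenberg-MacLane spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. 112 (2010).

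\bibitem{Yigit} U. Yi\u{g}it, \emph{$RO(C_2)$-graded cohomology of $C_2$-equivariant Eilenberg-Mac Lane spaces}, arXiv:2301.04714.

\end{thebibliography}

\end{document}
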